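\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\PP}{\mathbf P}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Conditional relaxation for the Boltzmann equation]{A Short Proof of Conditional Exponential Relaxation for the Cutoff Boltzmann Equation}
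\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Jiang, Kim, Lee and Park proved that a global mild solution of the cutoff Boltzmann equation with hard potentials on $\T^3$ is unique among dissipative solutions, and converges exponentially to equilibrium in a weighted $L^\infty$ norm, provided that it stays bounded in $L^1_vL^\infty_x$ with a stretched-exponential weight. We give a short proof of this theorem. The proof needs only a bound on one local velocity moment, with the supremum in $x$ outside the integral, and it loses no velocity weight.

The main tool is that the value of the gain term at a fixed velocity is a compact bilinear form on a weighted $L^2$ space. We use this first to prove convergence in $L^1$, and then to deduce the lower bound for the collision frequency and the pointwise convergence. No Gaussian lower bound, local existence theorem or renormalized solution is used.
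\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns nonnegative solutions $F(t,x,v)$ of the Boltzmann equation
\begin{equation}\label{BE}
\partial_tF+v\cdot\nabla_xF=Q(F,F)=\iint_{\R^3\times\Sp^2}B\,(F'F_*'-FF_*)\,d\sigma\,dv_*
\end{equation}
on $\T^3=\R^3/\mathbb Z^3$. The symbols $F_*,F',F_*'$ stand for the values of $F$ at the velocities $v_*$ and
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
The kernel is a cutoff hard potential:
\[
B=|v-v_*|^\gamma b(\cos\theta),\qquad \cos\theta=\frac{(v-v_*)\cdot\sigma}{|v-v_*|},\qquad 0<\gamma\le1,\qquad 0<c_b\le b\le C_b .
\]
We write $L(F)=\iint BF_*\,d\sigma\,dv_*$ for the collision frequency and $U(g)=\int(1,v,|v|^2)\,g\,dv\in\R^5$ for the moments associated with the collision invariants. The initial datum $F_0$ is normalized by
\begin{equation}\label{normal}
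\int_{\T^3}U(F_0)\,dx=U(\mu),\qquad \mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}.
\end{equation}
The entropy and its dissipation are
\begin{gather*}
H(F)=\iint F\log F\,dv\,dx,\qquad \DD(F)=\int_{\T^3}D(F)\,dx,\\
D(g)=\frac14\iiint B\,(g'g_*'-gg_*)\log\frac{g'g_*'}{gg_*}\,d\sigma\,dv_*\,dv .
\end{gather*}
The function $(y-z)\log(y/z)$ is extended to $y,z\ge0$ by lower semicontinuity.

For spatially homogeneous solutions, pointwise upper bounds \cite{GPV} and exponential convergence to $\mu$ \cite{Mouhot} are known for large data. The inhomogeneous equation has global renormalized solutions \cite{DL}, but a recent preprint \cite{OAI} shows that these need not be unique. Quantitative results on relaxation of general large data are conditional. Those of Desvillettes and Villani \cite{DV} and of Gualdani, Mischler and Mouhot \cite{GMM} assume uniform smoothness. Rough solutions of large amplitude can be treated when the data are close to $\mu$ in an integral sense \cite{DHWY}.

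He, Jiang, Kim, Lee and Park \cite{HJJLP} removed both smoothness and smallness. Their hypothesis is
\begin{equation}\label{HJ}
\sup_{t\ge0}\int_{\R^3}\av v^ke^{\alpha|v|^\kappa}\sup_xF(t,x,v)\,dv<\infty,\qquad \alpha>0,\quad k\ge1,\quad 1<\kappa<2,
\end{equation}
where $\av v=(1+|v|^2)^{1/2}$. Their proof identifies $F$ with a DiPerna--Lions solution, creates a Gaussian lower bound at a small time, and bounds $L(F)$ from below by velocity averaging and a contradiction argument. Iterated Carleman estimates then give a uniform upper bound, an entropy production inequality gives decay of the relative entropy, and a large-amplitude stability theorem gives the rate. Lee \cite{Lee} has since made the entropy step quantitative. That work takes the Gaussian lower bound and the uniform upper bound as hypotheses, and it uses the stability theorem of \cite{HJJLP} for the exponential rate. Our purpose is to give a short proof of the whole theorem.

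\subsection{Main results}

We use the solution classes of \cite{HJJLP}.

\begin{definition}
A measurable function $F\ge0$ is a \emph{global mild solution} with datum $F_0$ if, for a.e.\ $(x,v)$ and all $t\ge0$,
\[
F(t,x+tv,v)=F_0(x,v)+\int_0^tQ(F,F)(s,x+sv,v)\,ds
\]
with a locally integrable integrand. It is \emph{dissipative} if $\iint\av v^2F(t)\le\iint\av v^2F_0$ for a.e.\ $t$. It is \emph{physically admissible} if $\int U(F(t))\,dx$ is constant and
\begin{equation}\label{Hthm}
H(F(T))+\int_0^T\DD(F)\,dt\le H(F_0)\qquad\text{for all }T\ge0 .
\end{equation}
\end{definition}

Throughout the paper we fix the weight
\[
w(v)=\av v^\beta e^{\alpha|v|^\kappa},\qquad \alpha>0,\quad\beta\ge0,\quad\gamma<\kappa<2 .
\]

\begin{theorem}\label{main}
There is $\alpha'\in(0,\alpha)$, depending only on $\alpha$ and $\kappa$, with the following property. Let $F_0\ge0$ satisfy \eqref{normal} and $wF_0\in L^\infty_{x,v}$. Let $F$ be a global mild solution with datum $F_0$ such that
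\begin{equation}\label{hyp}
A:=\esssup_{t\ge0,\ x\in\T^3}\int_{\R^3}e^{\alpha'|v|^\kappa}F(t,x,v)\,dv<\infty .
\end{equation}
Then $F$ is physically admissible, it is the only global dissipative mild solution with datum $F_0$, and
\begin{equation}\label{decay}
\|w(F(t)-\mu)\|_{L^\infty_{x,v}}\le C_Fe^{-\lambda_\infty t}\qquad\text{for all }t\ge0 .
\end{equation}
The rate $\lambda_\infty>0$ is constructive and depends only on $\gamma,c_b,C_b$. The constant $C_F$ depends on $F$.
\end{theorem}

\begin{corollary}\label{cor}
The conclusions of Theorem~\ref{main} hold if \eqref{hyp} is replaced by \eqref{HJ}, or by the bound $wF\in L^\infty_{t,x,v}$.
\end{corollary}

\begin{remark}
Corollary~\ref{cor} contains Theorem~1.6 and Corollary~1.7 of \cite{HJJLP}. The former assumes \eqref{HJ} and $\beta>2$, and it gives \eqref{decay} with $\beta$ replaced by an exponent $\beta_1\le\beta$. As in that paper, $C_F$ is not constructive. We do not treat the polynomially weighted theorems of \cite{HJJLP}.
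\end{remark}

\subsection{Proof strategy and main ideas}

Put $f=F-\mu$. We prove that $f$ tends to zero in $L^1$ before proving any lower bound, or any pointwise bound that is uniform in time. Those bounds are then easy to obtain.

\subsubsection*{The gain term.}
In polar coordinates centered at $v$, the number $Q_+(f,g)(v)$ is given by the tensor product of a Hilbert--Schmidt operator in the radius and the Funk transform on the sphere. It is therefore a compact bilinear form. Consequently, at each point $(t,x)$, the source in the equation for $f$ is at most $\eps\|wf\|_{L^\infty_v}+C_\eps\|f\|_{L^1_v}$. This bound is linear although $f$ is large, and it is the reason why the supremum in \eqref{hyp} can stand outside the integral.

The compactness belongs to the family of smoothing properties of $Q_+$ found by Lions \cite{Lions} and related to the Radon transform by Wennberg \cite{Wennberg}. A similar $L^\infty$ estimate, with an $L^2$ remainder, is in \cite[Lemma~2.2]{AGT}. Large velocities are handled by a Carleman estimate of the type used in \cite{GPV}. The gain $\av v^{\gamma-\kappa}$ also appears, with other norms, in \cite[Section~7]{HJJLP}.

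\subsubsection*{Uniqueness and finite times.}
Uniqueness is the argument of Lu \cite{Lu}, as in \cite{HJJLP}. The comparison principle of Gamba, Panferov and Villani \cite{GPV} bounds $wF$ on finite time intervals. This is enough to prove \eqref{Hthm} directly.

\subsubsection*{Convergence in $L^1$.}
At late times the dissipation is small, so $F$ nearly follows free transport. Plancherel's theorem then shows that the local moments are close to those of $\mu$ on average. A density with these moments and small dissipation is close to $\mu$. For this last point we follow Lions \cite{Lions}, who obtained strong convergence to equilibrium from the compactness of the gain term. Comparison with free transport on a time window was used for decay estimates by Tran \cite{Tran} and by Lee \cite{Lee}.

\subsubsection*{Pointwise convergence and the rate.}
Once $f$ is small in $L^1$, one application of Duhamel's formula bounds $L(F)$ from below. Two more, in the manner of \cite{Guo,DHWY}, bound $\|wf\|_{L^\infty}$ by $\|f\|_{L^1}$. The splitting of \cite{GMM} transfers the linear $L^2$ decay to $\|f\|_{L^1}$, and this closes the argument.

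\subsection{Organization of the paper}

Section~\ref{s:gain} contains the estimates for the gain term. Sections~\ref{s:unique}--\ref{s:exp} carry out the other steps in the order above, and Section~\ref{s:proof} concludes. Four classical facts, all about functions of $v$ alone, are quoted and are stated where they are used. They are the Carleman representation, the eigenvalues of the Funk transform, the equality case of the $H$-theorem, and the basic properties of the linearized collision operator, including its spectral gap.

Let $W(v)=e^{\alpha'|v|^\kappa}$, with $\alpha'$ as in Lemma~\ref{l:tail}. For a function of $v$ we set
\[
|g|_1=\int|g|,\qquad |g|_W=\int W|g|,\qquad |g|_2^2=\int\av v^2g^2,\qquad |g|_w=\esssup w|g| .
\]
Then $|g|_W+|g|_2\le C|g|_w$ and $|g|_2^2\le C|g|_1|g|_w$. For a function of $(x,v)$ we write $\|g\|_1=\|g\|_{L^1_{x,v}}$ and $\|g\|_w=\|wg\|_{L^\infty_{x,v}}$. Free transport is $S_tg(x,v)=g(x-tv,v)$. The function $\nu=L(\mu)$ is comparable to $\av v^\gamma$, and
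\[
\nu(v)\ge\nu_0:=4\pi c_b\inf_u\int|u-v_*|^\gamma\mu(v_*)\,dv_*>0 .
\]
Constants $c,C>0$ may depend on $B$, $w$, $A$ and $\|F_0\|_w$. They do not depend on time unless a subscript says so.

\section{Estimates for the gain term}\label{s:gain}

The map $\sigma\mapsto-\sigma$ exchanges $v'$ and $v_*'$. We may therefore replace $b(\cos\theta)$ by
\[
\big(b(\cos\theta)+b(-\cos\theta)\big)\one_{\cos\theta\ge0}
\]
without changing $Q(F,F)$, $L$ or $D$, and we do so from now on. The measure $B\,d\sigma\,dv_*\,dv$ remains invariant under exchange of the two particles and under exchange of pre- and post-collisional velocities. Define
\[
Q_+(f,g)=\iint B\,f(v_*')g(v')\,d\sigma\,dv_*,\qquad Q(f,g)=Q_+(f,g)-L(f)g .
\]
Then $\int Q(f,g)\,dv=0$ and $Q_+(\mu,\mu)=\nu\mu$.

Let $E_{v,z}$ be the plane through $v$ orthogonal to $z-v$. With $z=v_*'$ and $u=v'$, the Carleman representation \cite{Carleman,Silvestre} reads
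\begin{equation}\label{Carleman}
Q_+(f,g)(v)=4\int_{\R^3}\frac{f(z)}{|z-v|}\int_{E_{v,z}}|u-z|^{\gamma-1}\,b\Big(\frac{|z-v|^2-|u-v|^2}{|u-z|^2}\Big)\,g(u)\,dE(u)\,dz .
\end{equation}
Here $|u-z|^2=|u-v|^2+|z-v|^2$, and $|u|^2+|z|^2\ge|v|^2$ by conservation of energy. The factor $b$ vanishes unless $|u-v|\le|z-v|$.

\begin{lemma}\label{l:tail}
There is $\alpha'\in(0,\alpha)$, depending only on $\alpha$ and $\kappa$, such that
\[
w(v)\,|Q_+(f,g)(v)|\le C\av v^{\gamma-\kappa}|f|_W\,|g|_w .
\]
\end{lemma}

\begin{proof}
Let $c_0=\min\{1.1^\kappa,\ 0.01^{\kappa/2}+0.99^{\kappa/2}\}>1$. Choose $q\in[2^{\kappa-2},1)$ with $qc_0>1$, and put $\alpha'=q\alpha$. Let $\Omega$ be the disc $\{u\in E_{v,z}:|u-v|\le|z-v|\}$. By \eqref{Carleman} it suffices to show that
\[
k(v,z):=w(v)\,|z-v|^{\gamma-2}\int_\Omega\frac{dE(u)}{w(u)}\le C\av v^{\gamma-\kappa}W(z).
\]
Regard $w$ as an increasing function of the radius, and suppose that $|u|\ge d$ on $\Omega$. The integral over $\Omega$ is then at most $\pi|z-v|^2/w(d)$. It is also at most $2\pi\int_d^\infty r\,dr/w(r)\le C\av d^{2-\kappa}/w(d)$. Using the first bound for $|z-v|\le1$ and the second otherwise, we get
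\begin{equation}\label{kbound}
k(v,z)\le C\av{z-v}^{\gamma-2}\av d^{2-\kappa}\,\frac{w(v)}{w(d)} .
\end{equation}

\emph{Case 1: $|z|\le|v|/2$.} Take $d=(|v|^2-|z|^2)^{1/2}$. Both $d$ and $|z-v|$ are comparable to $|v|$. Since $(1-y)^{\kappa/2}\ge1-y$ on $[0,1]$, we have $|v|^\kappa-d^\kappa\le|v|^{\kappa-2}|z|^2\le q|z|^\kappa$. Thus \eqref{kbound} gives the claim.

\emph{Case 2: $|z|>|v|/2$.} We first check that $|u|^\kappa+|z|^\kappa\ge c_0|v|^\kappa$ on $\Omega$. By scaling, assume $|v|=1$. If $|u|\ge0.1$, the inequality follows from $|u|^2+|z|^2\ge1$ and the concavity of $y\mapsto y^{\kappa/2}$. If $|u|<0.1$, then
\[
|z|\ge|z-u|-|u|\ge\sqrt2\,|u-v|-|u|>1.1 .
\]
Now take $d=\min_\Omega|u|\le|v|$. Then $d^\kappa+q|z|^\kappa\ge qc_0|v|^\kappa$, so \eqref{kbound} gives
\[
k(v,z)\le C\av v^{\beta+2}e^{-\alpha(qc_0-1)|v|^\kappa}W(z).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:compact}
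For each $v$, the bilinear form $(f,g)\mapsto Q_+(f,g)(v)$ is represented by a compact operator on the Hilbert space with norm $|\cdot|_2$. In particular, $Q_+(h_j,h_j)(v)\to Q_+(h,h)(v)$ whenever $h_j\rightharpoonup h$ in that space. Moreover, for every $\eps>0$,
\begin{equation}\label{ehrling}
|Q_+(f,g)(v)|\le\eps\av v^2|f|_2|g|_2+C_\eps|f|_1|g|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Since $Q_+$ commutes with translations and $|f(v+\cdot)|_2\le\sqrt2\av v|f|_2$, we may take $v=0$. The Funk transform $\mathcal R\varphi(\omega)$ is the integral of $\varphi$ over the great circle of $\Sp^2$ orthogonal to $\omega$. On spherical harmonics of degree $\ell$ it acts as multiplication by $2\pi P_\ell(0)$, where $P_\ell$ is the Legendre polynomial \cite{Funk}. Since $P_\ell(0)\to0$, the operator $\mathcal R$ is compact on $L^2(\Sp^2)$.

Put $\tilde f(r,\omega)=r\av rf(r\omega)$, so that $|f|_2=\|\tilde f\|_{L^2(dr\,d\omega)}$. In polar coordinates, \eqref{Carleman} becomes
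\begin{gather*}
Q_+(f,g)(0)=\int_0^\infty\!\!\int_0^\infty J(r,s)\,\big(\tilde f(r,\cdot),\mathcal R\tilde g(s,\cdot)\big)_{L^2(\Sp^2)}\,dr\,ds,\\
J(r,s)=\frac{4(r^2+s^2)^{(\gamma-1)/2}}{\av r\av s}\;b\Big(\frac{r^2-s^2}{r^2+s^2}\Big).
\end{gather*}
Because $0<\gamma\le1$, we have $J\in L^2(dr\,ds)$. The form is thus given by the tensor product of a Hilbert--Schmidt operator and $\mathcal R$, which is compact.

It follows that the form lies within $\eps$, in norm, of a finite sum $\sum_i(\int f\varphi_i)(\int g\psi_i)$. By density we may take $\varphi_i,\psi_i\in C_c(\R^3)$. This gives \eqref{ehrling}.
\end{proof}

Set $Kf=Q_+(f,\mu)+Q_+(\mu,f)-L(f)\mu$ and $\mathcal N(f)=Kf+Q_+(f,f)$. The equation for $f=F-\mu$ can be written in either of the forms
\begin{align}
(\partial_t+v\cdot\nabla_x+L(F))f&=\mathcal N(f),\label{eqN}\\
(\partial_t+v\cdot\nabla_x+\nu)f&=Kf+Q(f,f).\label{eqK}
\end{align}
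Lemma~\ref{l:tail} and the bound $|L(f)(v)|\le C\av v^\gamma\int\av u^\gamma|f(u)|\,du$ give
\begin{equation}\label{KQ}
w|Kf|\le C\av v^{\gamma-\kappa}|f|_w,\qquad |L(f)|\le C\nu|f|_w,\qquad w|Q(f,f)|\le C\nu|f|_w^2 .
\end{equation}

\begin{corollary}\label{c:source}
If $|f|_W\le A+|\mu|_W$, then $|\mathcal N(f)|_w\le\eps|f|_w+C_\eps|f|_1$ for every $\eps>0$.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:tail} and \eqref{KQ}, $w|\mathcal N(f)|\le C\av v^{\gamma-\kappa}|f|_w$. Since $\gamma<\kappa$, this is at most $\eps|f|_w$ outside a ball $|v|\le R$. Fix such an $R$.

As $|f|_1\le C$, we have $|f|_2^2+|f|_2\le C|f|_w$ and $|f|_1^2\le C|f|_1$. By \eqref{ehrling}, for any $\delta>0$ the three gain terms in $\mathcal N(f)$ are at most $C_R\delta|f|_w+C_\delta|f|_1$ on the ball. Truncating the integral gives $\int\av u^\gamma|f|\le\delta|f|_w+C_\delta|f|_1$, which bounds $L(f)\mu$ in the same way. Now take $\delta$ small in terms of $\eps$ and $R$.
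\end{proof}

\section{Uniqueness and physical admissibility}\label{s:unique}

From here on, $F$ is as in Theorem~\ref{main}. By \eqref{hyp}, the functions $Q_+(F,F)$ and $L(F)F$ are bounded in $L^\infty_{t,x}L^1_v$ with every polynomial weight. Integrating the mild formulation therefore shows that $\int U(F(t))\,dx=U(\mu)$ for all $t$. In particular $F$ is dissipative.

\begin{proposition}[Lu \cite{Lu}]\label{p:unique}
If $G$ is a global dissipative mild solution with datum $F_0$, then $G=F$ a.e.
\end{proposition}

\begin{proof}
Let $Y(t)=\iint\av v^2(F-G)_+$. Since $\iint\av v^2G\le\iint\av v^2F$, we have $\iint\av v^2|F-G|\le2Y(t)$ for a.e.\ $t$. Put $\Psi=(FF_*-GG_*)_+$, and let $\Psi'$ be its value at $(v',v_*')$. Considering the cases $F>G$ and $F\le G$ separately, we find
\[
\one_{F>G}\big[(F'F_*'-FF_*)-(G'G_*'-GG_*)\big]\le\Psi'-\Psi+F|F_*-G_*| .
\]
The function $\Psi$ is symmetric in $(v,v_*)$, and $0\le\Psi\le FF_*$. Hence $\iiint B\av v^2(\Psi'-\Psi)$ converges absolutely, and it vanishes by conservation of energy. The chain rule along characteristics and \eqref{hyp} now give
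\[
Y(t)\le\int_0^t\!\!\int_{\T^3}\iiint B\av v^2F|F_*-G_*|\le C\int_0^tY(s)\,ds .
\]
So $Y=0$ by Gr\"onwall's lemma.
\end{proof}

\begin{proposition}\label{p:finite}
There is $\Lambda>0$ such that $\|F(t)\|_w\le e^{\Lambda t}\|F_0\|_w$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Let $\Phi=e^{\Lambda t}\|F_0\|_w/w$. By Lemma~\ref{l:tail} and \eqref{hyp}, we can choose $\Lambda$ so that $Q_+(F,\Phi)\le\Lambda\Phi=\partial_t\Phi$. Then $g=F-\Phi$ satisfies $(\partial_t+v\cdot\nabla_x)g\le Q(F,g)$ along characteristics, and hence
\[
(\partial_t+v\cdot\nabla_x)g_+\le Q_+(F,g_+)-L(F)g_+ .
\]
Both terms on the right are integrable because $g_+\le F$, and their integrals in $v$ are equal. Since $g_+(0)=0$, we get $\iint g_+(t)=0$.
\end{proof}

For $g=g(v)\ge0$, put $\mathcal E(g)=\int g\log_+(g/\mu)\,dv$.

\begin{proposition}\label{p:entropy}
The entropy inequality \eqref{Hthm} holds. Moreover,
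\begin{equation}\label{entbounds}
\sup_{t\ge0}\int_{\T^3}\mathcal E(F(t))\,dx+\int_0^\infty\DD(F)\,dt\le C .
\end{equation}
\end{proposition}

\begin{proof}
Let $F_\eps=F+\eps\mu$ with $0<\eps<1/2$. On $[0,T]$, Proposition~\ref{p:finite} gives $\eps\mu\le F_\eps\le C_T/w$, so $|\log F_\eps|\le C_T(|\log\eps|+\av v^2)$. Also,
\[
(\partial_t+v\cdot\nabla_x)F_\eps=Q(F_\eps,F_\eps)-\eps\big(Q(F,\mu)+Q(\mu,F)\big).
\]
Multiply by $1+\log F_\eps$ and integrate. All the integrals converge absolutely, and the symmetries of the collision measure give
\[
H(F_\eps(T))+\int_0^T\DD(F_\eps)\,dt=H(F_\eps(0))+O_T(\eps|\log\eps|).
\]
Letting $\eps\to0$, we obtain \eqref{Hthm} by dominated convergence and Fatou's lemma.

By the conservation laws, $H(F(t))-H(\mu)=\iint F\log(F/\mu)\ge0$. Since also $F\log_+(F/\mu)\le F\log(F/\mu)+\mu$, the bound \eqref{entbounds} follows from \eqref{Hthm}.
\end{proof}

\section{Convergence in $L^1$}\label{s:L1}

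\subsection{Densities with small dissipation}

Let $g\ge0$ satisfy $|g|_W\le A$. Put $h=\sqrt g$, $X=h'h_*'-hh_*$ and $Z=1+|v|^2+|v_*|^2$. The inequality $(y-z)\log(y/z)\ge4(\sqrt y-\sqrt z)^2$ gives $\iiint BX^2\le D(g)$. We also have
\[
\iiint BZ^8(h'h_*'+hh_*)^2\le4\iiint BZ^8gg_*\le C,\qquad \iiint BZ^{-4}<\infty .
\]
Apply the Cauchy--Schwarz inequality to $|X|\cdot Z(h'h_*'+hh_*)$, and H\"older's inequality with exponents $4,4,2$ to $|X|=|X|^{1/2}\cdot|X|^{1/2}Z^2\cdot Z^{-2}$. This gives
\begin{equation}\label{QD}
\big|\av v^2Q(g,g)\big|_1\le CD(g)^{1/2},\qquad |Q(h,h)|_1\le CD(g)^{1/4}.
\end{equation}
We will also use the elementary bound
\begin{equation}\label{UI}
\int_{\{g>N\mu\}}g\,dv\le\frac{\mathcal E(g)}{\log N},\qquad N>1 .
\end{equation}
Finally, recall the equality case of the $H$-theorem \cite{CIP,Villani}: if $g\ge0$, $\av v^2g\in L^1$ and $D(g)=0$, then $g$ is a Maxwellian or zero.

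\begin{lemma}\label{l:local}
For every $\eps>0$ there is $C_\eps$ such that all $g\ge0$ with $|g|_W\le A$ satisfy
\[
|g-\mu|_1\le\eps\big(1+\mathcal E(g)\big)+C_\eps\big(D(g)+|U(g-\mu)|\big).
\]
\end{lemma}

\begin{proof}
The left side is at most $A+1$. If the lemma fails, there are thus $g_j\ge0$ with $|g_j|_W\le A$ and
\[
|g_j-\mu|_1>\eps,\qquad \sup_j\mathcal E(g_j)<\infty,\qquad D(g_j)\to0,\qquad U(g_j)\to U(\mu).
\]
Along a subsequence, $h_j=\sqrt{g_j}$ converges weakly in $L^2(W\,dv)$ to some $h\ge0$. By \eqref{UI}, for a large fixed $N$ and all large $j$,
\[
\int h_j\sqrt\mu\ge\frac1{\sqrt N}\int_{\{g_j\le N\mu\}}g_j\ge\frac1{2\sqrt N}.
\]
So $h\ne0$, and $L(h_j)(v)\to L(h)(v)>0$ for every $v$. By Lemma~\ref{l:compact}, $Q_+(h_j,h_j)(v)$ converges for every $v$. By \eqref{QD}, $Q(h_j,h_j)\to0$ a.e.\ along a further subsequence. Therefore
\[
h_j=\frac{Q_+(h_j,h_j)-Q(h_j,h_j)}{L(h_j)}
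\]
converges a.e., and so $g_j$ converges a.e.\ to some $g$. By \eqref{UI}, the bound on $|g_j|_W$ and Vitali's theorem, the convergence also holds in $L^1(\av v^2dv)$. Hence $U(g)=U(\mu)$, and $D(g)=0$ by Fatou's lemma. It follows that $g=\mu$, which contradicts $|g_j-\mu|_1>\eps$.
\end{proof}

\subsection{Mixing by free transport}

Let $\HH=L^2(\T^3\times\R^3,\mu^{-1}dx\,dv)$, and write $\bar g=\int_{\T^3}g\,dx$. The next lemma is a form of the $L^2$ averaging estimate of \cite{GLPS}.

\begin{lemma}\label{l:mix}
There is an absolute constant $C$ such that, for all $g\in\HH$,
\[
\int_\R\int_{\T^3}|U(S_tg-\bar g)|^2\,dx\,dt\le C\|g\|_\HH^2 .
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be one of $1,v_1,v_2,v_3,|v|^2$, and let $g_k(v)$ be the Fourier coefficients of $g$ in $x$. For $k\ne0$, the $k$th coefficient of $\int\varphi\,S_tg\,dv$ is
\[
\rho_k(t)=\int_\R e^{-2\pi it|k|p}\,\psi_k(p)\,dp,\qquad \psi_k(p)=\int_{\{v\cdot k=p|k|\}}\varphi\,g_k\,dE .
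\]
The integrals of $\varphi^2\mu$ over planes are uniformly bounded. By Plancherel's theorem and the Cauchy--Schwarz inequality,
\[
\int_\R|\rho_k|^2\,dt=\frac1{|k|}\int_\R|\psi_k|^2\,dp\le C\int|g_k|^2\mu^{-1}\,dv .
\]
Now sum over $k\ne0$.
\end{proof}

\begin{proposition}\label{p:L1}
The function $n(t):=\|F(t)-\mu\|_1$ tends to zero as $t\to\infty$.
\end{proposition}

\begin{proof}
Fix $\eps>0$, $N>1$ and $T>0$. For $0\le s\le T$, the mild formulation and \eqref{QD} give
\begin{equation}\label{free}
\big\|\av v^2\big(F(t+s)-S_sF(t)\big)\big\|_1\le\delta(t):=C\Big(T\int_t^\infty\DD(F)\,d\tau\Big)^{1/2}.
\end{equation}
By \eqref{entbounds}, $\delta(t)\to0$. Let $g=\min\{F(t),N\mu\}$, so that $\|g\|_\HH\le N$. By \eqref{UI}, \eqref{entbounds}, \eqref{hyp} and the Cauchy--Schwarz inequality,
\[
\|\av v^2(F(t)-g)\|_1\le C(\log N)^{-1/2}.
\]
By the conservation laws, $|U(\bar g-\mu)|$ obeys the same bound. Write
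\[
F(t+s)-\mu=\big(F(t+s)-S_sg\big)+(S_sg-\bar g)+(\bar g-\mu)
\]
and apply Lemma~\ref{l:mix} to the middle term. We get
\[
\frac1T\int_0^T\!\!\int_{\T^3}|U(F(t+s)-\mu)|\,dx\,ds\le C\big(\delta(t)+(\log N)^{-1/2}+NT^{-1/2}\big).
\]
Since $S_s$ is an isometry of $L^1$ that fixes $\mu$, \eqref{free} also gives $n(t)\le n(t+s)+\delta(t)$. Apply Lemma~\ref{l:local} to $F(t+s,x,\cdot)$, average over $(s,x)\in[0,T]\times\T^3$, and use \eqref{entbounds}. The result is
\[
\limsup_{t\to\infty}n(t)\le C\eps+C_\eps\big((\log N)^{-1/2}+NT^{-1/2}\big).
\]
Let $T\to\infty$, then $N\to\infty$, then $\eps\to0$.
\end{proof}

\section{Collision frequency and uniform $L^\infty$ estimate}\label{s:Linf}

With $f=F-\mu$, put
\[
M(t)=\|f(t)\|_w,\qquad m(t,x)=|f(t,x,\cdot)|_1 .
\]
Thus $n(t)=\int m(t,x)\,dx$, and $M$ is locally bounded by Proposition~\ref{p:finite}. For every $x$ and $\tau>0$,
\begin{equation}\label{disp}
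\int_{\R^3}m(s,x-\tau v)\,\frac{dv}{w(v)}\le C(1+\tau^{-3})\,n(s).
\end{equation}
To see this, tile $\R^3$ by cubes of side $1/\tau$. The integral of $m(s,x-\tau v)$ over each cube is $\tau^{-3}n(s)$, and the suprema of $1/w$ over the cubes add up to at most $C(1+\tau^3)$.

\begin{proposition}\label{p:lower}
There are $c,t_0>0$ such that $L(F)(t,x,v)\ge c\av v^\gamma$ for a.e.\ $(t,x)$ with $t\ge t_0$ and all $v$.
\end{proposition}

\begin{proof}
Let $g=(\mu-F)_+$. Then $F\ge\mu-g\ge0$, $|g|_2\le|\mu|_2$ and $|g|_1\le m$. For $|v|\le1$, \eqref{ehrling} with a small fixed $\eps$ gives
\[
Q_+(F,F)\ge\nu\mu-Q_+(g,\mu)-Q_+(\mu,g)\ge c-Cm .
\]
For these velocities $L(F)\le C$ by \eqref{hyp}. Hence, for $t\ge2$, Duhamel's formula yields
\[
F(t,x,v)\ge c\int_1^2Q_+(F,F)(t-\tau,x-\tau v,v)\,d\tau\ge c-C\int_1^2m(t-\tau,x-\tau v)\,d\tau .
\]
Multiply by $|\xi-v|^\gamma$, integrate over $|v|\le1$, and use \eqref{disp}. For a.e.\ $x$ and all $\xi$ we obtain
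\[
L(F)(t,x,\xi)\ge\Big(c-C\int_1^2n(t-\tau)\,d\tau\Big)\av\xi^\gamma .
\]
Proposition~\ref{p:L1} finishes the proof.
\end{proof}

Given $t_0\ge0$ and $a>0$, we write $\phi^*(t)=\sup_{t_0\le s\le t}e^{a(s-t_0)}\phi(s)$ for a function $\phi\ge0$ of time.

\begin{proposition}\label{p:upgrade}
Suppose that $L(F)\ge2a>0$ a.e.\ for $t\ge t_0$. Then
\[
M^*(t)\le C\big(M(t_0)+n^*(t)\big)\qquad\text{for }t\ge t_0,
\]
where $C$ depends on $a$ but not on $t_0$ or $t$.
\end{proposition}

\begin{proof}
Shift time so that $t_0=0$. By \eqref{eqN} and Corollary~\ref{c:source}, for a.e.\ $(x,v)$,
\begin{equation}\label{duh}
w|f(t,x,v)|\le e^{-2at}M(0)+\int_0^te^{-2a\tau}\big[\eps M(t-\tau)+C_\eps\,m(t-\tau,x-\tau v)\big]\,d\tau .
\end{equation}
Let $m_\infty(t)=\|m(t)\|_{L^\infty_x}\le CM(t)$. Since $M^*(t)$ is finite, \eqref{duh} with $\eps=a/2$ gives
\[
M^*\le2M(0)+C_1m_\infty^*
\]
for a fixed constant $C_1$. Next divide \eqref{duh}, with an arbitrary $\eps$, by $w$ and integrate in $v$. Use $m\le CM$ for $\tau\le\delta$ and \eqref{disp} for $\tau>\delta$. This gives
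\[
m_\infty^*\le CM(0)+C(\eps+C_\eps\delta)M^*+C_{\eps,\delta}\,n^* .
\]
Choose $\eps$ and then $\delta$ so that $C_1C(\eps+C_\eps\delta)\le1/2$, and combine the two inequalities.
\end{proof}

\begin{corollary}\label{c:conv}
$M(t)\to0$ as $t\to\infty$, and $L(F)\ge\nu_0/2$ for all large $t$.
\end{corollary}

\begin{proof}
By Propositions~\ref{p:lower} and~\ref{p:upgrade}, there are $t_0$ and $a>0$ such that
\[
M(t)\le Ce^{-a(t-t_0)}M(t_0)+C\sup_{t_0\le s\le t}e^{-a(t-s)}n(s).
\]
This tends to zero because $n$ is bounded and tends to zero. Finally, $L(F)\ge(1-CM)\nu$ by \eqref{KQ}.
\end{proof}

\section{Exponential convergence to global equilibrium}\label{s:exp}

\subsection{Linear decay}

Let $\LL=\nu-K$, and let $\Pi$ be the orthogonal projection of $L^2(\mu^{-1}dv)$ onto the span of $\mu$, $v_i\mu$ and $|v|^2\mu$. The function $\Pi g$ is determined by $U(g)$, and its norm is comparable to $|U(g)|$. We quote the following facts. The operator $K$ is bounded and self-adjoint on $L^2(\mu^{-1}dv)$, and $\LL\Pi=0$ \cite{Grad,CIP}. With the norm and inner product of that space,
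\begin{equation}\label{gap}
\sigma_0\|(I-\Pi)g\|^2\le(\LL g,g)\le4\|\nu^{1/2}g\|^2 .
\end{equation}
The lower bound is the spectral gap, with an explicit $\sigma_0>0$ depending only on $\gamma$ and $c_b$ \cite{BM}. The upper bound is immediate from $(\LL g,g)=\frac14\iiint B\mu\mu_*(\phi'+\phi_*'-\phi-\phi_*)^2$, where $\phi=g/\mu$. The Cauchy--Schwarz inequality for this nonnegative form then gives
\begin{equation}\label{dual}
\|\nu^{-1/2}\LL g\|^2\le4(\LL g,g).
\end{equation}

Since $K$ is bounded, the equation $(\partial_t+v\cdot\nabla_x+\LL)g=0$ defines a semigroup $\mathcal G_t$ on $\HH$. Put $\PP g=\Pi\bar g$. From $\LL\Pi=\Pi\LL=0$ we get $\mathcal G_t\PP=\PP\mathcal G_t=\PP$. The following decay is well known (see \cite{Guo}). We derive it from Lemma~\ref{l:mix}, which also shows that the rate is constructive.

\begin{lemma}\label{l:linear}
There are constructive $C,\lambda_0>0$, depending only on $\gamma,c_b,C_b$, such that
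\[
\|(I-\PP)\mathcal G_tg_0\|_\HH\le Ce^{-\lambda_0t}\|g_0\|_\HH .
\]
\end{lemma}

\begin{proof}
We may assume that $\PP g_0=0$. Let $g(t)=\mathcal G_tg_0$, and take all norms in $\HH$. Integrating the equation for $g^2$ along characteristics shows that $\|g(t)\|$ is nonincreasing and that
\[
\mathcal I:=\|g_0\|^2-\|g(T)\|^2=2\int_0^T(\LL g,g)\,dt .
\]
By \eqref{gap}, $\int_0^T\|(I-\Pi)g\|^2dt\le C\mathcal I$. Next, $g(t)-S_tg_0=-\int_0^tS_{t-s}\LL g(s)\,ds$. The operator $\Pi\nu^{1/2}$ is bounded and $S_t$ commutes with $\nu$, so \eqref{dual} gives
\[
\|\Pi(g(t)-S_tg_0)\|^2\le CT\mathcal I\qquad\text{for }t\le T .
\]
Since $\Pi\bar g_0=0$, Lemma~\ref{l:mix} gives $\int_0^T\|\Pi S_tg_0\|^2dt\le C_0\|g_0\|^2$ with $C_0$ independent of $T$. Altogether,
\[
T\|g(T)\|^2\le\int_0^T\|g\|^2dt\le2C_0\|g_0\|^2+C(1+T^2)\,\mathcal I .
\]
For $T=4C_0$ this reads $\|g(T)\|^2\le\frac12\|g_0\|^2+C_2\mathcal I$, that is,
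\[
\|g(T)\|^2\le\frac{2C_2+1}{2C_2+2}\,\|g_0\|^2 .
\]
Iterating this inequality proves the lemma.
\end{proof}

\subsection{The nonlinear estimate}

Set
\begin{equation}\label{rate}
\lambda_\infty=\min\{\nu_0/4,\ \lambda_0/2\},
\end{equation}
and use the notation $\phi^*$ with $a=\lambda_\infty$.

\begin{proposition}\label{p:split}
For $t\ge t_0\ge0$ we have $n^*(t)\le C\big(M(t_0)+(M^2)^*(t)\big)$, with $C$ independent of $t_0$ and $t$.
\end{proposition}

\begin{proof}
Shift time so that $t_0=0$, and define
\[
\mathcal Vh(t)=\int_0^te^{-\nu(t-s)}S_{t-s}h(s)\,ds .
\]
Since $\lambda_\infty\le\nu/2$, we have $\|\mathcal Vh\|_w^*\le2\|h/\nu\|_w^*$. By \eqref{KQ} there is $R$ such that, for $\chi=\one_{|v|\le R}$,
\[
\|(1-\chi)Kh\|_w\le\frac{\nu_0}4\|h\|_w .
\]
Thus $\mathcal V(1-\chi)K$ has norm at most $1/2$ with respect to $\|\cdot\|_w^*$. By a Neumann series and \eqref{KQ}, the linear equation
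\[
f_1=e^{-\nu t}S_tf(0)+\mathcal V\big((1-\chi)Kf_1+Q(f,f)\big)
\]
has a solution with
\begin{equation}\label{f1}
\|f_1\|_w^*\le2M(0)+C(M^2)^* .
\end{equation}

By \eqref{eqK}, the difference $f_2=f-f_1$ satisfies $f_2=\mathcal V(Kf_2+\chi Kf_1)$. Since $K$ is bounded for $\|\cdot\|_w$, iteration gives
\[
f_2=\sum_{j\ge0}(\mathcal VK)^j\mathcal V\chi Kf_1 .
\]
The source has bounded support in $v$, so $\|\chi Kf_1\|_\HH\le C\|f_1\|_w$. The series therefore converges in $\HH$ as well, where it is the Duhamel expansion of
\[
f_2(t)=\int_0^t\mathcal G_{t-s}\,\chi Kf_1(s)\,ds .
\]
Lemma~\ref{l:linear} and $\lambda_\infty\le\lambda_0/2$ give $\|(I-\PP)f_2\|_\HH^*\le C\|f_1\|_w^*$. The conservation laws say that $\PP f=0$, so $\|\PP f_2\|_\HH=\|\PP f_1\|_\HH\le C\|f_1\|_w$. Since $n\le C\|f_1\|_w+\|f_2\|_\HH$, the claim follows from \eqref{f1}.
\end{proof}

\section{Proof of the main results}\label{s:proof}

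\begin{proof}[Proof of Theorem~\ref{main}]
The conservation laws, uniqueness and the entropy inequality were proved in Section~\ref{s:unique}. Let $\lambda_\infty$ be given by \eqref{rate}. By Corollary~\ref{c:conv}, for all large $t_0$ we have $L(F)\ge2\lambda_\infty$ for $t\ge t_0$. Propositions~\ref{p:upgrade} and~\ref{p:split}, with $a=\lambda_\infty$, then give
\[
M^*(t)\le CM(t_0)+C\Big(\sup_{s\ge t_0}M(s)\Big)M^*(t),
\]
with $C$ independent of $t_0$. By Corollary~\ref{c:conv} again, we can fix $t_0$ so large that $C\sup_{s\ge t_0}M(s)\le1/2$. Hence
\[
M(t)\le2CM(t_0)\,e^{-\lambda_\infty(t-t_0)}\qquad\text{for }t\ge t_0 .
\]
Proposition~\ref{p:finite} covers the interval $[0,t_0]$, and \eqref{decay} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Since $\alpha'<\alpha$, each of the two hypotheses implies \eqref{hyp}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGT} R.~Alonso, I.~M. Gamba and M.~Taskovi\'c, \emph{Exponentially-tailed regularity and time asymptotic for the homogeneous Boltzmann equation}, arXiv:1711.06596.

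\bibitem{BM} C.~Baranger and C.~Mouhot, \emph{Explicit spectral gap estimates for the linearized Boltzmann and Landau operators with hard potentials}, Rev. Mat. Iberoamericana \textbf{21} (2005), 819--841.

\bibitem{Carleman} T.~Carleman, \emph{Probl\`emes math\'ematiques dans la th\'eorie cin\'etique des gaz}, Almqvist \& Wiksell, Uppsala, 1957.

\bibitem{CIP} C.~Cercignani, R.~Illner and M.~Pulvirenti, \emph{The Mathematical Theory of Dilute Gases}, Springer, New York, 1994.

\bibitem{DV} L.~Desvillettes and C.~Villani, \emph{On the trend to global equilibrium for spatially inhomogeneous kinetic systems: the Boltzmann equation}, Invent. Math. \textbf{159} (2005), 245--316.

\bibitem{DL} R.~J. DiPerna and P.-L. Lions, \emph{On the Cauchy problem for Boltzmann equations: global existence and weak stability}, Ann. of Math. \textbf{130} (1989), 321--366.

\bibitem{DHWY} R.~Duan, F.~Huang, Y.~Wang and T.~Yang, \emph{Global well-posedness of the Boltzmann equation with large amplitude initial data}, Arch. Ration. Mech. Anal. \textbf{225} (2017), 375--424.

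\bibitem{Funk} P.~Funk, \emph{\"Uber Fl\"achen mit lauter geschlossenen geod\"atischen Linien}, Math. Ann. \textbf{74} (1913), 278--300.

\bibitem{GPV} I.~M. Gamba, V.~Panferov and C.~Villani, \emph{Upper Maxwellian bounds for the spatially homogeneous Boltzmann equation}, Arch. Ration. Mech. Anal. \textbf{194} (2009), 253--282.

\bibitem{GLPS} F.~Golse, P.-L. Lions, B.~Perthame and R.~Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. \textbf{76} (1988), 110--125.

\bibitem{Grad} H.~Grad, \emph{Asymptotic theory of the Boltzmann equation, II}, in Rarefied Gas Dynamics, Vol.~I, Academic Press, New York, 1963, 26--59.

\bibitem{GMM} M.~P. Gualdani, S.~Mischler and C.~Mouhot, \emph{Factorization of non-symmetric operators and exponential $H$-theorem}, M\'em. Soc. Math. Fr. \textbf{153} (2017).

\bibitem{Guo} Y.~Guo, \emph{Decay and continuity of the Boltzmann equation in bounded domains}, Arch. Ration. Mech. Anal. \textbf{197} (2010), 713--809.

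\bibitem{HJJLP} L.-B. He, J.-C. Jiang, J.~Kim, D.~Lee and S.~Park, \emph{A kinetic concentration criterion for large-data Boltzmann dynamics}, arXiv:2610.12093.

\bibitem{Lee} D.~Lee, \emph{Constructive trend to equilibrium for low-regularity Boltzmann and BGK equations}, arXiv:2611.23902.

\bibitem{Lions} P.-L. Lions, \emph{Compactness in Boltzmann's equation via Fourier integral operators and applications. I, II}, J. Math. Kyoto Univ. \textbf{34} (1994), 391--427, 429--461.

\bibitem{Lu} X.~Lu, \emph{A result on uniqueness of mild solutions of Boltzmann equations}, Transport Theory Statist. Phys. \textbf{26} (1997), 209--220.

\bibitem{Mouhot} C.~Mouhot, \emph{Rate of convergence to equilibrium for the spatially homogeneous Boltzmann equation with hard potentials}, Comm. Math. Phys. \textbf{261} (2006), 629--672.

\bibitem{OAI} OpenAI, \emph{Nonuniqueness for the periodic hard-sphere Boltzmann equation}, preprint, 2026, \texttt{github.com/openai/math}.

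\bibitem{Silvestre} L.~Silvestre, \emph{A new regularization mechanism for the Boltzmann equation without cut-off}, Comm. Math. Phys. \textbf{348} (2016), 69--100.

\bibitem{Tran} M.-B. Tran, \emph{Convergence to equilibrium of some kinetic models}, J. Differential Equations \textbf{255} (2013), 405--440.

\bibitem{Villani} C.~Villani, \emph{A review of mathematical topics in collisional kinetic theory}, in Handbook of Mathematical Fluid Dynamics, Vol.~I, North-Holland, Amsterdam, 2002, 71--305.

\bibitem{Wennberg} B.~Wennberg, \emph{Regularity in the Boltzmann equation and the Radon transform}, Comm. Partial Differential Equations \textbf{19} (1994), 2057--2074.

\end{thebibliography}

\end{document}
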